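\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\es}{\mathfrak s}
\newcommand{\ka}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\gt}{\mathfrak}
\newcommand{\gS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbk}{\Bbbk}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\FA}{\textup{(\textsf{FA})}}
\newcommand{\RF}{\textup{(\textsf{RF})}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
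\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Symmetric invariants related to representations of special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coadjoint representation, semi-direct product, symmetric invariants}
\subjclass[2020]{14L30, 17B08, 17B20, 13A50}
\begin{abstract}
We determine all $SL_n$-modules $V$ for which $\gt{sl}_n\ltimes V$ has a free algebra of symmetric invariants. Together with the results of Panyushev and Yakimova on the exceptional, orthogonal and symplectic groups, this completes the classification of such semi-direct products for all simple algebraic groups.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. The representations of simple algebraic groups with a polynomial ring of invariants were listed by Schwarz~\cite{Sch} and by Adamovich and Golovina~\cite{AG}. In \cite{Y2}, Yakimova raised a non-reductive version of this problem. Let $G$ be simple, $\g$ its Lie algebra, and $V$ a finite-dimensional $G$-module. When is the algebra $\gS(\es)^\es$ of symmetric invariants of $\es=\g\ltimes V$ a polynomial ring? It is necessary, but not sufficient, that $\bbk[V^*]^G$ be one.

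Panyushev and Yakimova answered the question for the exceptional groups \cite[Theorem~3.13]{PY1}, and later for $Spin_n$ and $Sp_{2n}$ \cite{PY3}. Both papers leave type $\mathsf A$ open and single it out as the hard case. For $G=SL(E)$, Yakimova settled the sums of copies of $E$ and $E^*$ \cite{Y2}. A few further modules occur in \cite{PY2,PY3} or can be deduced from the results there.

In this article, we settle type $\mathsf A$ completely (Theorem~\ref{main}). Let $n=\dim E$. Apart from the exceptions found in \cite{Y2}, and up to duality and trivial summands, $\gS(\es)^\es$ is a polynomial ring \emph{over} $\bbk[V^*]^G$ for every $V$ outside the following four series:
\begin{gather*}
\La^2E+lE^*\quad(n,l\text{ even},\ 2\le l\le n-4),\qquad 2\La^2E\quad(n\text{ even},\ n\ge8),\\
2\La^2E+E\quad(n\ge5),\qquad 2\La^2E+E^*\quad(n=7\text{ or }n\ge9).
\end{gather*}
For these series, it is a polynomial ring neither over $\bbk[V^*]^G$ nor over $\bbk$.

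We follow the strategy of \cite{Y1,PY1}: one extends the symmetric invariants of a generic stabiliser and tests the extensions along the divisors of $V^*$. The work lies in finding the right extensions. They come from a bordered determinant if $V$ involves one bilinear form (Section~\ref{s:one}), from the zero scheme of the Pfaffian if it involves two skew-symmetric forms (Section~\ref{s:two}), and from a line transversal to the null-cone if it involves a trivector (Section~\ref{s:tri}).

\underline{\sl Notation}. An open subset of a variety is \emph{big} if its complement has codimension at least $2$. We write $G_x$ and $\g_x$ for the isotropy group and the stabiliser of a point $x$. Direct sums of modules are written additively. Always $m=[n/2]$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The adjugate of a matrix $X$ is $\adj X$, and $\{e_i\}$, $\{e_i^*\}$ are dual bases of $E$ and $E^*$.

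\section{Preliminaries on semi-direct products}\label{s:prelim}

Let $G$ be a connected algebraic group and $V$ a $G$-module. Put $W=V^*$ and $R=R(G,W)=\gS(\es)^\es$. An element of $\gS(\es)=\gS(\g)\otimes\bbk[W]$ is a polynomial map $W\to\gS(\g)$. The group $\exp(V)$ acts on $\g^*\times\{x\}$ through all translations by the annihilator of $\g_x$, see \cite[Section~2]{Y2}. Therefore
\begin{equation}\label{eq:R}
R=\{f\colon W\to\gS(\g)\mid f\text{ is $G$-equivariant and }f(x)\in\gS(\g_x)\text{ for all }x\},
\end{equation}
and the last condition need only be checked for generic $x$. The degree in $\g$ defines a grading $R=\bigoplus R_j$ with $R_0=A:=\bbk[W]^G$.

As in \cite{PY1}, property \FA{} means that $R$ is a polynomial ring. We say that $W$ has property \RF{}, for ``relatively free'', if $R=A[f_1,\dots,f_r]$ with $f_i\in R_{j_i}$, $j_i>0$, algebraically independent over $A$. The algebra $R$ is bi-graded. If it is a polynomial ring, then it has bi-homogeneous free generators, and those lying in $R_0$ generate $A$. Hence
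\begin{equation}\label{eq:FA}
\text{\FA{} holds if and only if \RF{} holds and $A$ is a polynomial ring.}
\end{equation}

For the rest of this section $G$ is semisimple, so that every $G$-stable divisor in $W$ is the zero set of an element of $A$. The following is a variant of \cite[Lemma~3.5]{Y1}.

\begin{lm}\label{crit}
Suppose that $f_i\in R_{j_i}$, $1\le i\le r$, and that the $f_i(x)$ freely generate $\gS(\g_x)^{G_x}$ for generic $x$. Let $\Omega$ be the open set of those $x$ for which the $f_i(x)$ are algebraically independent. If $\Omega$ is big, then $R=A[f_1,\dots,f_r]$ and \RF{} holds. More generally, if $0\ne P\in A$ vanishes on every divisor contained in $W\setminus\Omega$, then $R[P^{-1}]=A[P^{-1}][f_1,\dots,f_r]$.
\end{lm}
\begin{proof}
Take $f\in R_j$. The monomials in the $f_i$ that lie in $R_j$ have linearly independent values at each $x\in\Omega$. Their span contains $f(x)$ for generic $x$, hence for all $x\in\Omega$. The coefficients of $f(x)$ are regular functions on $\Omega$, and they are $G$-invariant by uniqueness. Thus they belong to $A$, respectively to $A[P^{-1}]$.
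\end{proof}

The first hypothesis holds, in particular, if the $f_i(x)$ freely generate $\gS(\g_x)^{\g_x}$. Call $f\in R_j$ \emph{primitive} if it is non-zero at every point of a big open set. Dividing by the greatest common divisor of its coefficients, which lies in $A$, we can make any non-zero $f\in R_j$ primitive.

If a generic stabiliser is reductive, then the action is stable \cite[\S7]{VP}, and by \cite[Theorem~2.8]{Y1}
\begin{equation}\label{eq:onto}
\text{the evaluation map $R\to\gS(\g_x)^{G_x}$ is onto for generic $x$.}
\end{equation}
The next lemma is close to \cite[Examples~3.1 and~3.6]{Y1} and to the treatment of $SL_3$ in \cite{PY1,PY3}.

\begin{lm}\label{small}
Let $\h$ be a generic stabiliser. Each of the following conditions implies \RF{}:
\begin{itemize}
\item[\sf(i)] $\h=0$, or $\h$ is reductive of rank one;
\item[\sf(ii)] $\dim\h=1$ and $R_1\ne0$;
\item[\sf(iii)] a generic isotropy group is $SL_3$, and every $G$-stable prime divisor contains a point $x$ such that $\g_x$ has dimension $8$ and trivial centre.
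\end{itemize}
\end{lm}
\begin{proof}
If $\h=0$, then $R=A$. In the other cases of {\sf(i)} and {\sf(ii)}, the algebra $\gS(\g_x)^{G_x}$ has one generator for generic $x$. It extends to a primitive element of $R$, by \eqref{eq:onto} or by assumption, and Lemma~\ref{crit} applies.

In {\sf(iii)}, extend the basic invariants of $SL_3$ to primitive $f_2\in R_2$ and $f_3\in R_3$. The condition on $\g_x$ is open, so we may assume in addition that $f_2(x)$ and $f_3(x)$ are non-zero. If they were dependent, then $f_2(x)^3$ and $f_3(x)^2$ would be proportional. This would give $f_2(x)=\lambda^2$ with a central $\lambda\in\g_x$. Thus $\Omega$ is big.
\end{proof}

\section{The modules to be considered and the table}\label{s:table}

From now on, $G=SL(E)=SL_n$. Trivial summands of $W$ only add variables to $A$ and $R$, so we omit them. An automorphism of $G$ exchanges $W$ and $W^*$, so it suffices to treat one of the two. The adjoint module has \FA{} by \cite{Ta}.

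By Lemma~\ref{small}, only modules with a non-zero generic stabiliser $\h$ matter. These were classified by Elashvili \cite{El}: apart from the adjoint module, each of them occurs in Table~\ref{tab}, up to duality. In the table, $d=n-k-l$, while $\gt t_r$ and $\gt u_r$ are $r$-dimensional commutative algebras consisting of semisimple and of nilpotent elements, respectively. The last two columns record our results.

\begin{table}[ht]
\caption{The $SL_n$-modules to be considered}\label{tab}
\footnotesize
\begin{tabular}{c|cllll}
No. & $n$ & $W$ & $\h$ & \RF{} fails & Ref.\\ \hline\hline
1 & $\ge2$ & $kE+lE^*$, $l\le k<n$ & $\gt{sl}_{n-k}\ltimes(k{-}l)\bbk^{n-k}$ & see \eqref{eq:Y} & \ref{ex:Y}\\ \hline
2 & $\ge3$ & $S^2E+kE+lE^*$, $d\ge2$ & $\gt{so}_d$ & never & \ref{t:sym}\\
3 & $\ge4$ & $\La^2E+kE+lE^*$, $d\ge1$ & see Section~\ref{s:one} & $k=0$; $n,l$ even; & \ref{t:skew}\\
 & & & & $2\le l\le n-4$ & \\ \hline
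4a & $\ge4$ & $S^2E+\La^2E$ & $\gt t_m$ & never & \ref{ex:tor}\\
4b & & $S^2E+\La^2E^*$ & $\gt t_m$ & never & \ref{ex:tor}\\ \hline
5a & $\ge4$ & $\La^2E+\La^2E^*$ & $m\,\gt{sl}_2$ & never & \ref{t:dual}\\
5b & & $\La^2E+\La^2E^*+E$ & $\gt u_m$ & never & \ref{t:dual}\\ \hline
6a & $2m\ge4$ & $2\La^2E$ & $m\,\gt{sl}_2$ & $n\ge8$ & \ref{t:even}\\
6b & & $2\La^2E+E$ & $\gt u_m$ & $n\ge6$ & \ref{t:even}\\
6c & & $2\La^2E+E^*$ & $\gt u_m$ & $n\ge10$ & \ref{t:even}\\ \hline
7a & $2m{+}1\ge5$ & $2\La^2E$ & $\gt u_{2m}$ & never & \ref{t:odd}\\
7b & & $2\La^2E+E$ & $\gt u_m$ & always & \ref{t:odd}\\
7c & & $2\La^2E+E^*$ & $\gt u_{m-1}$ & $n\ge7$ & \ref{t:odd}\\ \hline
8a & 6 & $\La^3E+kE+lE^*$, $l\le k\le2$ & $2(\gt{sl}_{3-k}\ltimes(k{-}l)\bbk^{3-k})$ & never & \ref{t:tri}\\
8b & 7 & $\La^3E+kE+lE^*$, $k+l\le1$ & $\g_2$ or $\gt{sl}_3$ & never & \ref{t:tri}\\
8c & 8 & $\La^3E+kE+lE^*$, $k+l\le1$ & $\gt{sl}_3$ or $\gt t_2$ & never & \ref{t:tri}\\ \hline
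9 & 6 & $2\La^3E$ & $\gt t_2$ & never & \ref{ex:E6}\\ \hline
10a & 4 & $3\La^2E$; \ $4\La^2E$ & $\gt{sl}_2$; \ $\gt t_1$ & never & \ref{small}\\
10b & 6 & $3\La^2E$; \ $2\La^2E+\La^2E^*$ & $\gt t_1$ & never & \ref{small}\\
10c & 6 & $\La^3E+\La^2E$ & $\gt{sl}_2$ & never & \ref{small}\\
10d & 7 & $\La^3E+kE+lE^*$, $k+l=2$ & $\gt{sl}_2$ & never & \ref{small}\\ \hline
\end{tabular}
\end{table}

The list can be checked as follows. If $\h\ne0$, then the Dynkin index of $W$ is at most $2n$ \cite{AVE,El}. Up to duality, the only non-adjoint simple summands allowed by this bound are $E$, $\La^2E$, $S^2E$, of indices $1$, $n-2$, $n+2$, and $\La^3E$ for $n=6,7,8$, of indices $6,10,15$. One then computes $\h$ one summand at a time. Overlaps in the table, and a few boundary cases with $\h=0$, are harmless.

We begin with three cases for which no novelty is claimed.

\begin{ex}\label{ex:Y}
In item 1, the algebra $A$ is freely generated by the $kl$ pairings, so \RF{} is equivalent to \FA{}. By the main result of \cite{Y2}, it fails exactly when one of the following holds:
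\begin{equation}\label{eq:Y}
l=0\text{ and }n\not\equiv0,\pm1\ (\mathrm{mod}\ k);\quad 0<l=k\le n-3;\quad 0<l<k\text{ and }(k-l)\nmid(n-k).
\end{equation}
\end{ex}

The next two examples belong to the circle of ideas of \cite{PY2}. They use Kostant's theorem \cite{Ko} that the gradients of the basic invariants of a semisimple Lie algebra form a basis of the centraliser at each regular element.

\begin{ex}\label{ex:tor}
In item 4a, write $x=(B,\om)$. Let $f_j$, $1\le j\le m$, be the coefficient of $t^{2j-1}$ in $B\adj(B+t\om)$; if $n$ is even, divide $f_m$ by $\Pf\om$. In item 4b, write $x=(B,\eta)$ and put $f_j=(B\eta)^{2j-1}$; if $n$ is even, replace $f_m$ with $\Pf(\eta)\eta^{-1}\adj B$.

If $\det B\ne0$, then $\g_x$ is the centraliser in $\gt{so}(B)$ of $\om B^{-1}$, respectively $B\eta$. Up to non-zero factors, the $f_j(x)$ are the gradients of basic invariants at this element. Since the regular elements form a big set, Lemma~\ref{crit} gives \RF{} once we find one point of $\Omega$ with $\det B=0$.

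Let $\om$ or $\eta$ be $a_1J\oplus\dots\oplus a_mJ$ with generic $a_i$, followed by a zero if $n$ is odd. In 4a, take $B=\diag(0,1,\dots,1)$, with $2\times2$ blocks $B_i$. The odd part of $B\adj(B+t\om)$ has the blocks $-ta_i\prod_{j\ne i}(\det B_j+a_j^2t^2)\,B_iJ$. These $m$ products are linearly independent, hence so are the $f_j(x)$. In 4b, take $B=\diag(1,\dots,1,0)$. The powers of $B\eta$ in our list are independent on the blocks where $B$ is invertible. For even $n$, the matrix $f_m(x)$ is non-zero and is supported on the remaining block.
\end{ex}

\begin{ex}\label{ex:E6}
In item 9, $W$ is the $(-1)$-eigenspace of the quasi-split inner involution of $\gt e_6$, which has rank $4$ and fixed subalgebra $\gt{sl}_6\oplus\gt{sl}_2$. The gradients of the basic invariants of degrees $5$ and $9$ are even maps. Hence their values at $x\in W$ lie in $(\gt{sl}_6\oplus\gt{sl}_2)_x$. For generic $x$, this algebra has dimension $6-4=2$, so it equals $\g_x$. We obtain two elements of $R_1$, which are independent wherever $x$ is regular in $\gt e_6$. Every fibre of $W\to W/\!\!/(SL_6\times SL_2)$ contains such a point \cite{KR}, so these points form a big set. Thus \RF{} holds.
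\end{ex}

\section{Modules with one bilinear form}\label{s:one}

In items 2 and 3, a point of $W$ is $x=(B,v_1,\dots,v_k,w_1,\dots,w_l)$, where $v_i\in E$, $w_j\in E^*$, and $B\colon E^*\to E$ satisfies $B^t=\ep B$ with $\ep=\pm1$. We also regard $B$ as a form on $E^*$. Put
\[
M=(v_1|\cdots|v_k|Bw_1|\cdots|Bw_l),\qquad U=\ker M^t\subset E^*,\qquad N=U\cap\ker B.
\]
Let $Z\supset N$ be the radical of $B|_U$, and let $\rho=\dim Z$, $\nu=\dim N$. A direct check shows that
\[
X_{u,u'}=(Bu)u'^t-\ep(Bu')u^t\in\g_x\qquad\text{for all }u,u'\in U.
\]
Identify $\g^*$ with $\gt{gl}_n$ modulo scalars. For $\xi\in\g^*$, set $C=\xi B-B\xi^t$. Then $\tr(\xi X_{u,u'})=u'^tCu$. As $\xi$ varies, $C|_U$ runs over the space $\cC$ of all $(-\ep)$-symmetric forms on $U$ that vanish on $N\times N$. Thus $\cC$ is dual to the span $\gt a_x$ of the $X_{u,u'}$. Define
\begin{equation}\label{eq:D}
\det\begin{pmatrix}C+tB&M\\M^t&0\end{pmatrix}=\sum_{j=0}^dD_jt^{d-j}.
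\end{equation}
If $\rk M=k+l$, then $\dim U=d$, and \eqref{eq:D} is a non-zero multiple of
\[
\det\bigl((C+tB)|_U\bigr)=\sum_{j=0}^d\delta_jt^{d-j},\qquad\delta_j\in\bbk[\cC].
\]
Hence $D_j\in R_j$ by \eqref{eq:R}. Transposition shows that $\delta_j=0$ unless $j$ is even (for $\ep=1$) or $j\equiv d\pmod2$ (for $\ep=-1$). All lists of the $\delta_j$ or $D_j$ below proceed in steps of two.

The next two lemmas concern an arbitrary triple $(U,B|_U,N)$ with $N\subset Z$. We fix a splitting $U=U'\oplus Z$ and denote restrictions to $U'$ by primes.

\begin{lm}\label{indep}
The following functions on $\cC$ are algebraically independent:
\begin{itemize}
\item[\sf(i)] $\delta_2,\dots,\delta_{2[d/2]}$, if $\ep=1$ and $\rho\le1$;
\item[\sf(ii)] $\delta_\rho,\dots,\delta_d$, with $\delta_0$ omitted, if $\ep=-1$ and $2\nu\le\rho$;
\item[\sf(iii)] $\delta_3,\dots,\delta_d$, if $\ep=-1$ and $\rho=\nu=1$;
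\item[\sf(iv)] $\delta_4,\dots,\delta_d$, if $\ep=-1$, $\rho=\nu=2$ and $d\ge4$.
\end{itemize}
\end{lm}
\begin{proof}
For $\rho=0$, these are the usual invariants of $\gt{so}_d$ or $\gt{sp}_d$. On block-diagonal forms, the determinant is $\det(C|_Z)\det(C'+tB')$. In {\sf(ii)} with $\rho>0$, the first factor is non-constant, and the claim follows.

In {\sf(iii)}, and in {\sf(i)} with $\rho=1$, we have $Z=\bbk z$ and $C(z,z)=0$. The determinant equals $\pm y^t\adj(C'+tB')y$, where $y=C(\cdot,z)|_{U'}$. Choose $C'$ so that $U'$ splits, orthogonally for both forms, into planes and at most one line, with $\det(C'+tB')=t^2-\lambda_i$ on the $i$-th plane and the $\lambda_i$ distinct and non-zero. Up to a power of $t$ independent of $i$, this plane contributes $q_i\prod_{j\ne i}(t^2-\lambda_j)$. The line contributes $q_0\prod_j(t^2-\lambda_j)$. Each $q_i$ is a non-zero quadratic form in the corresponding component of $y$. So the listed coefficients take arbitrary values.

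For {\sf(iv)}, split a non-degenerate plane $U_0$ off $U'=U''\perp U_0$. Let $C$ be the sum of a form $C''$ on $U''$ and a pairing $Y$ between $U_0$ and $N$. The determinant is then $(\det Y)^2\det(C''+tB|_{U''})$.
\end{proof}

Let $\ep=-1$. The element $X_{u,u'}$ acts on $U$ by $y\mapsto\pm(B(y,u)u'+B(y,u')u)$. Hence $\gS(\gt a_x)^{\gt a_x}=\bbk[\cC]^L$, where $L=Sp(U')\ltimes\mathrm{Hom}(U',Z)$ is the group of automorphisms of $(U,B)$ that are trivial on $Z$. The first two cases of the next lemma, and the link between them, are known \cite{PPY,PY3}.

\begin{lm}\label{gens}
For $\ep=-1$, the algebra $\bbk[\cC]^L$ is freely generated by
\begin{itemize}
\item[\sf(i)] $\delta_1,\dots,\delta_d$, if $(\rho,\nu)=(1,0)$;
\item[\sf(ii)] $\delta_3,\dots,\delta_d$, if $(\rho,\nu)=(1,1)$;
\item[\sf(iii)] $C(z,z')$, $C(z',z')$, $\delta_4,\dots,\delta_d$, if $(\rho,\nu)=(2,1)$, $N=\bbk z$ and $Z=\langle z,z'\rangle$.
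\end{itemize}
\end{lm}
\begin{proof}
In {\sf(i)} and {\sf(iii)}, let $a$ be the first function in the list, so that $\det(C|_Z)$ is proportional to $a^\rho$. If $a\ne0$, an element of $\mathrm{Hom}(U',Z)$ makes $C$ block-diagonal. Using the invariants of $Sp(U')$, we see that every $L$-invariant becomes a polynomial in the listed functions after multiplication by a power of $a$. The other listed functions are independent on the hyperplane $a=0$ by Lemma~\ref{indep}{\sf(iii)}; in case {\sf(iii)}, use the forms $C$ for which $z'$ is orthogonal to $U'\oplus N$. Hence the whole list is independent and the power of $a$ can be cancelled.

In {\sf(ii)}, we may assume that $d\ge3$. Write $C=(C',y)$ as above and fix $y\ne0$. Restriction to this affine subspace is injective on $L$-invariants. The group $\mathrm{Hom}(U',Z)$ adds to $C'$ arbitrary symmetric forms that vanish on $\ker y\times\ker y$. So an invariant depends only on $C'|_{\ker y}$. The space $\ker y$ is of type {\sf(i)}, and by Witt's theorem its group $L$ is induced by $Sp(U')_y$. Finally, $\delta_{j+2}$ restricts to a non-zero multiple of the function $\delta_j$ of $\ker y$.
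\end{proof}

Leave aside for the moment the case in which $\ep=-1$, $n$ is odd and $k=0$. Define an irreducible $P\in A$ by
\[
P=\det B\quad(\ep=1),\qquad P=\Pf B\quad(\ep=-1,\ n\text{ even}),\qquad P=B^{\wedge m}\wedge v_1\quad(\ep=-1,\ n\text{ odd}).
\]

\begin{lm}\label{offP}
If $P(x)\ne0$, then $\nu=0$ and $\g_x=\gt a_x$. On a big open subset of $\{P\ne0\}$, we have $\rk M=k+l$, and $\rho\le1$ if $\ep=1$, while $\rho\le2$ if $\ep=-1$. For generic $x$, we have $\rho=1$ if $\ep=-1$ and $d$ is odd, and $\rho=0$ otherwise.
\end{lm}
\begin{proof}
Put $K=E^*$ for the first two choices of $P$, and $K=\ker v_1$ for the third. Then $B|_K$ is non-degenerate. The stabiliser of $B$, respectively of $(B,v_1)$, is $\gt{so}(K)$ or $\gt{sp}(K)$, and it is spanned by the $X_{u,u'}$ with $u,u'\in K$. Fix $B$, respectively $(B,v_1)$. The remaining columns of $M$ restrict to an arbitrary tuple of $\dim K-d$ linear forms on $K$. Their common kernel is $U$, and $\g_x$ is their stabiliser, which is $\gt a_x$.

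The dependent tuples have codimension at least $2$. For an independent tuple, $\rho$ is the corank of its Gram matrix, and the Gram map is a submersion there. Symmetric matrices of corank $\ge2$ and skew-symmetric matrices of corank $\ge3$ have codimension at least $3$.
\end{proof}

\begin{thm}\label{t:sym}
In item 2, $R$ is freely generated over $A$ by $D_2,\dots,D_{2[d/2]}$, where for even $d$ one replaces $D_d$ with $\Pf\left(\begin{smallmatrix}C&M\\-M^t&0\end{smallmatrix}\right)$.
\end{thm}
\begin{proof}
The square of this Pfaffian is $\pm D_d$. For generic $x$, we obtain the basic invariants of $\g_x=\gt{so}(U)$. By Lemmas~\ref{offP} and~\ref{indep}{\sf(i)}, the only prime divisor that can miss $\Omega$ is $\{P=0\}$. It contains the point with $B=\diag(1,\dots,1,0)$ and $M=(e_1|\cdots|e_{k+l})$. There $\rho=1$, so this point lies in $\Omega$. Now apply Lemma~\ref{crit}.
\end{proof}

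\begin{thm}\label{t:skew}
In item 3, \RF{} fails if and only if $k=0$, both $n$ and $l$ are even, and $2\le l\le n-4$.
\end{thm}
\begin{proof}
Whenever $P$ is defined, Lemmas~\ref{indep}--\ref{offP} show that the \emph{standard list}
\[
D_2,\dots,D_d\quad(d\text{ even}),\qquad D_1,\dots,D_d\quad(d\text{ odd})
\]
satisfies the first hypothesis of Lemma~\ref{crit} and is independent on a big open subset of $\{P\ne0\}$. Only the divisor $\{P=0\}$ then needs attention.

Let $\Gamma=(w_i^tBw_j)$. For odd $l$, put $z'=\sum_i(-1)^i\Pf(\Gamma_i)w_i$, where $\Gamma_i$ is $\Gamma$ without the $i$-th row and column. If $k=0$, then $z'\in Z$ and $X_{z',z'}\in R_1$.

\smallskip\noindent\textbullet\quad\emph{The case $k\ge1$.}
Take $B=\sum_{2i<n}e_{2i-1}\wedge e_{2i}$. Choose the vectors so that $M=(e_n|e_1|\cdots|e_{k+l-1})$ for even $n$, and $M=(e_1|\cdots|e_{k+l})$ for odd $n$. At this point, $P=0$, $\nu=1$, and $\rho\in\{1,2\}$ has the parity of $d$. If $d$ is even, the standard list is independent here by Lemma~\ref{indep}{\sf(ii)}.

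If $d$ is odd, replace $D_1$ with $f_1=D_1/P^s$, where $s\ge0$ is maximal. By semicontinuity, a generic $x\in\{P=0\}$ satisfies $\rk M=k+l$, $\rho=1$ and $f_1(x)\ne0$. If $\nu=0$ there, then $s=0$ and Lemma~\ref{indep}{\sf(ii)} applies. If $\nu=1$, then $D_3(x),\dots,D_d(x)$ are independent elements of $\gS(\gt a_x)$. The algebra $\gt a_x\simeq\gt{sp}_{d-1}\ltimes\bbk^{d-1}$ has trivial centre, whereas $f_1(x)$ is central in $\g_x$. So $f_1(x)\notin\gt a_x$, and the new list is independent at $x$. Thus \RF{} holds.

\smallskip\noindent\textbullet\quad\emph{The case $k=0$, $n$ odd.}
If $\rk B=n-1$, then $N=\ker B$ is spanned by $z=B^{\wedge m}\in\La^{n-1}E\simeq E^*$. The stabiliser of $B$ is $\gt{sp}_{n-1}\ltimes\bbk^{n-1}$, and it is spanned by the $X_{u,u'}$ with $u,u'\in E^*$. Hence again $\g_x=\gt a_x$. For $d=1$, a generic stabiliser is zero.

Let $d\ge2$. Arguing as in Lemma~\ref{offP} with $K=E^*/N$, we find a big open subset of $W$ on which $\rk B=n-1$, $\rk M=l$ and $\rho=1+\dim\ker\Gamma\le3$. If $l$ is even, then $(\rho,\nu)$ is $(1,1)$ or $(3,1)$ on this set, and we use $D_3,\dots,D_d$. If $l$ is odd, then $(\rho,\nu)=(2,1)$ and $Z=\langle z,z'\rangle$ on the whole set, and we use $X_{z,z'},X_{z',z'},D_4,\dots,D_d$. In both cases, Lemmas~\ref{indep}, \ref{gens} and~\ref{crit} give \RF{}.

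\smallskip\noindent\textbullet\quad\emph{The case $k=0$, $n$ even.}
Lemma~\ref{small} covers $d\le2$, so let $d\ge3$. Consider the line $x(c)$ given by
\[
B=\sum_{i<m}e_{2i-1}\wedge e_{2i}+c\,e_{n-1}\wedge e_n,\qquad w_j\in\langle e_1^*,\dots,e_{n-2}^*\rangle,\qquad Bw_j=e_j.
\]
Here $P=c$. By Witt's theorem, the $GL_n\times GL_l$-orbit of $x(0)$ is dense in $\{P=0\}$. So a semi-invariant of this group that vanishes at $x(0)$ is divisible by $P$. In this part of the proof, primes on $U$, $B$ and $C$ refer to $U'=\langle e^*_{l+1},\dots,e^*_{n-2}\rangle$. We have $U=U'\oplus\langle e_{n-1}^*,e_n^*\rangle$ and
\begin{equation}\label{eq:block}
(C+tB)|_U=\begin{pmatrix}C'+tB'&Y\\Y^t&c(T+tJ)\end{pmatrix}.
\end{equation}
We use only those $\xi$ with $\xi_{ij}=0$ for $i\le n-2<j$. Then $Y$ and the symmetric matrices $C'$, $T$ do not depend on $c$ and take arbitrary values. Up to sign, \eqref{eq:D} is the determinant of \eqref{eq:block}.

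\emph{Suppose that $l$ is odd.} At $x(0)$, we have $(\rho,\nu)=(3,2)$, so $\delta_3$ is a multiple of $\det(C|_Z)=0$. Replace $D_1,D_3$ with $f_1=X_{z',z'}$ and $f_3=D_3/P$. On the big open set of Lemma~\ref{offP}, this changes their values only by non-zero factors.

On our line, $z'=\pm e^*_{l+1}$ and $U'=\bbk z'\oplus U''$. Let $C|_U$ be the direct sum of $\left(\begin{smallmatrix}C''&y\\y^t&c\tau\end{smallmatrix}\right)$ on $U''\oplus\bbk e_{n-1}^*$ and $\left(\begin{smallmatrix}b&a\\a&0\end{smallmatrix}\right)$ on $\langle z',e_n^*\rangle$. Modulo $c^2$, the determinant of \eqref{eq:block} is
\[
-a^2\left(\det\begin{pmatrix}C''+tB''&y\\y^t&0\end{pmatrix}+c\tau\det(C''+tB'')\right).
\]
So at $x(0)$, up to signs, $f_1=b$ and $f_3=a^2\tau$, while $D_5,\dots,D_d$ are $a^2$ times the functions of $(C'',y)$ from Lemma~\ref{indep}{\sf(iii)}. These are independent, and \RF{} holds.

\emph{Suppose that $l$ is even}, so that $d\ge4$. Expanding in powers of $t^{-1}$, we get
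\[
-Y^t(C'+tB')^{-1}Y=(\beta t^{-1}+\beta_1t^{-3}+\cdots)J+(\Sigma t^{-2}+\cdots),
\]
where the last bracket is symmetric and $\beta$ is a non-zero quadratic function of $Y$. Hence the determinant of \eqref{eq:block} equals
\[
t^{d-2}(1+\delta_2't^{-2}+\cdots)\Bigl((ct+\beta t^{-1}+\beta_1t^{-3}+\cdots)^2+\det(cT+\Sigma t^{-2}+\cdots)\Bigr).
\]
It follows that, on our line,
\[
D_2=2c\beta+c^2(\det T+\delta_2'),\qquad D_4\equiv\beta^2+c\gamma\pmod{c^2},
\]
where $\gamma$ has degree at most one in $T$. Thus $f_2=D_2/P$ lies in $R_2$ and is primitive.

Put $Q=\Pf\Gamma$, with $Q=1$ if $l=0$. Then $D_0=P^2Q^2$, and $Q^2=1$ on our line. All $D_j$ have the same weight for $GL_n\times GL_l$, so $f_2^2-4Q^2D_4$ is a semi-invariant. It vanishes at $x(0)$, whence
\begin{equation}\label{eq:rel}
f_2^2=4Q^2D_4+Pf_4\qquad\text{for some }f_4\in R_4.
\end{equation}
Moreover, $f_4(x(0))=4(\beta\det T+\beta\delta_2'-\gamma)$ depends on $T$.

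Let $l=0$. At $x(0)$, the functions $f_2,D_6,\dots,D_d$ do not involve $T$, and they are independent by \eqref{eq:rel} and Lemma~\ref{indep}{\sf(iv)}. So Lemma~\ref{crit} applies to $f_2,f_4,D_6,\dots,D_d$.

Let $l\ge2$, and assume that \RF{} holds. By Lemma~\ref{crit}, $R[P^{-1}]=A[P^{-1}][D_2,\dots,D_d]$. Comparing the ranks of the $R_j$, we see that the generators of $R$ over $A$ have degrees $2,4,\dots,d$. Since $f_2$ is primitive, it can be taken as the first one. Then $R_4=Af_2^2\oplus Ah$ for some $h$. The coefficient of $f_2^2$ in \eqref{eq:rel} gives $1\in AQ^2+AP$. This is absurd, because $P$ and $Q$ vanish at the origin.
\end{proof}

\section{Modules with two skew-symmetric forms}\label{s:two}

Suppose first that $n=2m$. For $\om\in\La^2E$ and $\eta\in\La^2E^*$, put $\Phi=\om\eta\in\gt{gl}(E)$. Then $\det(t-\Phi)=p(t)^2$ for a monic $p$ whose coefficients are polynomial in $(\om,\eta)$, and $p(\Phi)=0$. Indeed, for invertible $\eta$, the polynomial $p$ is proportional to $\Pf(t\eta^{-1}-\om)$, and $p(t)(t-\Phi)^{-1}$ is polynomial in $t$. For $\xi\in\gt{gl}(E)$ and $v\in E$, set
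\begin{equation}\label{eq:Psi}
\Pi=\frac{p(t)-p(\Phi)}{t-\Phi},\qquad\Psi_2=2\tr\bigl((\Pi\xi)^2\bigr)-(\tr\Pi\xi)^2,\qquad\Psi_1=(\Pi v)(\eta\Pi v)^t.
\end{equation}
We regard $\Psi_j$ as an element of $\gS^j(\gt{gl}_n)\otimes O$, where $O=\bbk[t]/(p)$. Its \emph{coordinates} are its $m$ coefficients in a basis of $O$. Their span does not change if $\Psi_j$ is multiplied by a unit of $O$.

Suppose that $p$ has simple roots $a_i$. Then $E$ is the sum of the eigenplanes $E_i$, and $\om=\bigoplus\alpha_iJ$, $\eta=\bigoplus\beta_iJ^{-1}$ with $a_i=\alpha_i\beta_i$. The operator $\Pi(a_i)$ is $p'(a_i)$ times the projection onto $E_i$. Writing $v=\sum v_i$, we get
\begin{equation}\label{eq:values}
\Psi_2(a_i)=p'(a_i)^2c_i,\qquad\Psi_1(a_i)=p'(a_i)^2\beta_iY_i,
\end{equation}
where $c_i$ is the quadratic invariant of $\gt{sl}(E_i)$ and $Y_i=v_i(J^{-1}v_i)^t$. At a generic point, the stabiliser of $(\om,\eta)$ is $\bigoplus\gt{sl}(E_i)$, and that of $(\om,\eta,v)$ is $\bigoplus\bbk Y_i$. So the coordinates of $\Psi_2$, respectively $\Psi_1$, freely generate the symmetric invariants of this stabiliser.

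\begin{lm}\label{local}
Fix a non-degenerate $\eta$. For $(\om,v)$ in a big open set, the coordinates of $\Psi_2$ are algebraically independent, and so are those of $\Psi_1$.
\end{lm}
\begin{proof}
Skew-symmetric matrices of even size and corank $\ge4$ have codimension $6$. Hence, for $\om$ in a big open set, every eigenspace of $\Phi$ has dimension $2$. Since $p(\Phi)=0$, the $\bbk[t]$-module $E$ is then isomorphic to $O\oplus O$. Thus $\Phi=\varphi\oplus\varphi$ with $\varphi$ cyclic, and $\Pi$ is the sum of two copies of $\adj(t-\varphi)$.

The Smith normal form of $t-\varphi$ is $\diag(1,\dots,1,p)$. So, over $O$, the matrix $\adj(t-\varphi)$ is the product of a column and a row. Consequently $\Psi_2=2\tr(\bar\xi^2)-(\tr\bar\xi)^2$, where $\bar\xi\in\gt{gl}_2(O)$ has the entries $\tr(\adj(t-\varphi)\xi_{ij})$ and the $\xi_{ij}$ are the four blocks of $\xi$. The $m$ coefficients of $\adj(t-\varphi)$ are linearly independent, so $\xi\mapsto\bar\xi$ is onto. Therefore $\Psi_2$ takes every value in $O$.

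At each root $a$ of $p$, the operator $\Pi(a)$ has rank $2$. So, for $v$ in a big open set, all $\Pi(a)v$ are non-zero. Since $\Phi\Pi=t\Pi$ over $O$, the $\bbk$-span of the entries of $\Pi v\otimes\Pi v$ is an ideal of $O$. It lies in no maximal ideal, hence equals $O$. This means that the coordinates of $\Psi_1$ are linearly independent.
\end{proof}

\begin{thm}\label{t:dual}
Items 5a and 5b have \RF{}.
\end{thm}
\begin{proof}
\textbullet\quad\emph{Let $n$ be even.} Put $\Psi=\Psi_2$ in 5a and $\Psi=\Psi_1$ in 5b, and write $\Psi\equiv\sum_{j<m}f_jt^j\pmod p$. By \eqref{eq:values}, the $f_j$ lie in $R$ and satisfy the first hypothesis of Lemma~\ref{crit}. By Lemma~\ref{local}, the only prime divisor that can miss $\Omega$ is $\{\Pf\eta=0\}$. In 5a, the roles of $\om$ and $\eta$ are symmetric, and we are done.

In 5b, a generic point of this divisor is block-diagonal as above, with $\beta_1=0$ and all other $\alpha_i,\beta_i$ non-zero. There $f_0=\Psi(0)=0$, and $f_1,\dots,f_{m-1}$ span $\langle Y_2,\dots,Y_m\rangle$. So $f_0$ is divisible by $\Pf\eta$. On block-diagonal points, Lagrange interpolation gives
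\[
f_0/\Pf\eta=\pm\sum_ip'(a_i)\Bigl(\prod_{j\ne i}\alpha_j\Bigr)Y_i.
\]
The coefficient of $Y_1$ remains non-zero when $\beta_1=0$. Thus Lemma~\ref{crit} applies to $f_0/\Pf\eta$, $f_1,\dots,f_{m-1}$.

\smallskip\noindent\textbullet\quad\emph{Let $n$ be odd.} Now $\det(t-\Phi)=tp(t)^2$. Define the polynomial $\Pi$ by the formula in \eqref{eq:Psi}, and put
\[
\Psi=2\tr\bigl((\Phi\Pi\xi)^2\bigr)-(\tr\Phi\Pi\xi)^2\ \text{ in 5a},\qquad\Psi=(\Phi\Pi v)(\eta\Pi v)^t\ \text{ in 5b}.
\]
Define the $f_j$ as before. The condition $p(0)\ne0$ means that both forms have rank $2m$ and $E=\im\om\oplus\ker\eta$. In that case, $\Psi$ equals $t^2\Psi_2$ or $t\Psi_1$, computed on $\im\om$, and $t$ is a unit of $O$. So the $f_j$ again lie in $R$ and satisfy the first hypothesis of Lemma~\ref{crit}, and any divisor that misses $\Omega$ lies in $\{p(0)=0\}$.

This hypersurface is irreducible. Indeed, on the big open set where both ranks are $2m$, it is the preimage of the incidence variety under the fibration $x\mapsto(\ker\eta,\im\om)$, whose fibres are irreducible. It remains to find one point of $\Omega$ on it.

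Let $E=\bbk^3\oplus E_2\oplus\dots\oplus E_m$. Take $\om=e_1\wedge e_2$ and $\eta=e_2^*\wedge e_3^*$ on $\bbk^3$, generic forms on the planes $E_i$, and a generic $v$. The roots $0,a_2,\dots,a_m$ of $p$ are simple. The blocks $\Phi_0,\eta_0$ on $\bbk^3$ satisfy $\rk\Phi_0=1$ and $\eta_0\Phi_0=0$. Hence $\Psi(0)$ equals $p'(0)^2(\tr\Phi_0\xi)^2$ or $p'(0)^2(\Phi_0v)(\eta_0v)^t$, and it is non-zero. For $i\ge2$, the value $\Psi(a_i)$ is a non-zero multiple of $c_i$ or $Y_i$. These $m$ elements involve different blocks, so they are independent.
\end{proof}

For two forms on the same space, the roots of the Pfaffian lie on a projective line, and this creates a global obstruction. Let $\cP_r$ be the space of binary forms of degree $r$, and $\cP_r^\circ=\cP_r\setminus\{0\}$. Let $\cZ\subset\cP_r^\circ\times\mathbb P^1$ be the universal zero scheme. The direct image of $\cO_\cZ(e)$ on $\cP_r^\circ$ is a vector bundle $\cE_e$ of rank $r$. Consider the $\bbk[\cP_r]$-module $\cK(r,e)=H^0(\cP_r^\circ,\cE_e^\vee)$.

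\begin{lm}\label{bundle}
Let $r\ge2$. If $-1\le e<r$, then $\cE_e$ is trivial. If $e\ge r$, then $\cK(r,e)$ consists of the polynomial maps $h\colon\cP_r\to\cP_e^*$ such that $h(p)$ vanishes on $p\,\cP_{e-r}$, and this module is not free.
\end{lm}
\begin{proof}
Push forward the sequence $0\to\cO(e-r)\to\cO(e)\to\cO_\cZ(e)\to0$. For $-1\le e<r$, it shows that $\cE_e$ is an extension of two trivial bundles, with fibres $H^0(\mathbb P^1,\cO(e))$ and $H^1(\mathbb P^1,\cO(e-r))$. The extension splits, because $H^1(\cP_r^\circ,\cO)=0$ when $\dim\cP_r\ge3$.

For $e\ge r$, the fibre of $\cE_e$ at $p$ is $\cP_e/p\,\cP_{e-r}$. So $\cK(r,e)$ is the kernel of a map $\bbk[\cP_r]\otimes\cP_e^*\to\bbk[\cP_r]\otimes\cP_{e-r}^*$. The cokernel is non-zero and is supported at the origin, so it has projective dimension $r+1\ge3$. If the kernel were free, this dimension would be at most $2$.
\end{proof}

\begin{thm}\label{t:even}
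Let $n=2m\ge4$. Put $(j,e)=(2,2m-4)$, $(1,2m-3)$, $(1,2m-5)$ in items 6a, 6b, 6c, respectively. Then $A=\bbk[\cP_m]$ and $R_j\simeq\cK(m,e)$. Property \RF{} holds if and only if $e<m$.
\end{thm}
\begin{proof}
Let $\om_1,\om_2$ be the two forms, and let $v\in E$ or $w\in E^*$ be the extra vector. Put $\om=s\om_1+t\om_2$, and let $\pi\colon W\to\cP_m$ send $x$ to $p=\Pf\om$. A generic pencil is conjugate to $\bigoplus\ell_iJ$, where the $\ell_i$ are linear forms with product $p$. They can be rescaled within $G$ by any scalars with product $1$, and $SL_2^m$ has a dense orbit in $E$ and in $E^*$. So a generic fibre of $\pi$ contains a dense orbit. Since $\pi$ is onto, $A=\bbk[\cP_m]$.

The matrix $\om^\sharp=p\,\om^{-1}$ is polynomial, of degree $m-1$ in $(s,t)$. Consider the pull-back of $\cZ$ to the big open set $W^\circ=\pi^{-1}(\cP_m^\circ)$. On this scheme $\om\om^\sharp=\om^\sharp\om=0$. Hence the formulae
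\[
\tilde\Pi=\frac{\om_1\om^\sharp}{t}=-\frac{\om_2\om^\sharp}{s},\qquad\Theta=\frac{\om_1\om^\sharp\om_1}{t^2}=\frac{\om_2\om^\sharp\om_2}{s^2}
\]
define matrix-valued sections of $\cO(m-2)$ and $\cO(m-3)$. In the three cases, let $\Psi$ be
\[
2\tr\bigl((\tilde\Pi\xi)^2\bigr)-(\tr\tilde\Pi\xi)^2,\qquad(\tilde\Pi v)(\om^\sharp v)^t,\qquad(\Theta w)(\tilde\Pi^tw)^t,
\]
respectively. It is a section of $\gS^j(\gt{gl}_n)\otimes\cO(e)$. Equivalently, it is a $G$-equivariant map of vector bundles $\pi^*\cE_e^\vee\to W^\circ\times\gS^j(\gt{gl}_n)$.

Where $\om_1$ is invertible, all roots of $p$ lie in the chart $t=1$. Put $\eta=\om_1^{-1}$ and $\Phi=-\om_2\eta$, and in 6c put $v=\om_1w$. In the notation of \eqref{eq:Psi}, we have $\tilde\Pi=\Pf(\om_1)\Pi(s)$, $\om^\sharp=\eta\tilde\Pi$, $\Theta w=\tilde\Pi v$ and $\tilde\Pi^tw=\om^\sharp v$. Hence $\Psi=\Pf(\om_1)^2\Psi_j$. The same holds, with the roles exchanged, where $\om_2$ is invertible.

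By Lemma~\ref{local}, on a big open subset of $W$ our map sends a basis of each fibre to algebraically independent elements. By \eqref{eq:values}, for generic $x$ these elements generate $\gS(\g_x)^{\g_x}$. As in the proof of Lemma~\ref{crit}, it follows that $R_j$ is the module of $G$-invariant sections of $\pi^*\cE_e^\vee$. This module is $\cK(m,e)$, because $A=\bbk[\cP_m]$.

Note that $e\ge-1$. If $e<m$, a global frame of $\cE_e^\vee$ gives $m$ elements of $R_j$ that satisfy Lemma~\ref{crit}. If $e\ge m$, then $R_j$ is not a free $A$-module, and \RF{} fails.
\end{proof}

\begin{thm}\label{t:odd}
Let $n=2m+1\ge5$. Then \RF{} holds in item 7a and fails in item 7b. In item 7c, it holds if and only if $n=5$.
\end{thm}
\begin{proof}
We use Kronecker's model of a generic pencil. Let $E^*=\cP_m^*\oplus\cP_{m-1}$ and
\[
\om_\ell\bigl((\lambda,q),(\lambda',q')\bigr)=\lambda(\ell q')-\lambda'(\ell q),\qquad\ell\in\cP_1.
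\]
Let $H\subset G$ be the group that fixes all $\om_\ell$. The kernel of $\om_\ell$ is spanned by the evaluation at the root of $\ell$. These lines form a rational normal curve spanning $\cP_m^*$. So an element of $H$ acts on $\cP_m^*$ by a scalar $c$, and on $E^*/\cP_m^*$ by $c^{-1}$. The determinant forces $c=1$.

Thus the element is $(\lambda,q)\mapsto(\lambda+\vartheta(q),q)$, where $\vartheta(q)(\ell q')=\vartheta(q')(\ell q)$. In the monomial bases, this condition reads $\vartheta_{i,j}=\vartheta_{j,i}$ and $\vartheta_{i,j+1}=\vartheta_{j,i+1}$ for $0\le i,j<m$. It says that $\vartheta_{i,j}$ depends only on $i+j$. Hence $H\simeq\cP_{2m-1}^*$ is a vector group, and $h\in H$ acts by
\[
(\lambda,q)\mapsto(\lambda+h(q\,\cdot),q)\ \text{ on }E^*,\qquad(p,\mu)\mapsto(p,\mu-h(p\,\cdot))\ \text{ on }E=\cP_m\oplus\cP_{m-1}^*.
\]
Since $\dim G-2m=2\dim\La^2E$, the orbit of our pencil is open. It is big, because a divisor in its complement would give a non-constant invariant. By \eqref{eq:R}, restriction is therefore a graded isomorphism $R(G,2\La^2E+W_1)\simeq R(H,W_1)$ for every $G$-module $W_1$.

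For $W_1=0$, we get the polynomial ring $\gS(\h)$. For $W_1=E$, the group $H$ is transitive on the vectors with a given $p\ne0$, and their stabiliser is the annihilator of $p\,\cP_{m-1}$. As $H$ acts trivially on $\h$, we obtain $A=\bbk[\cP_m]$ and $R_1=\cK(m,2m-1)$. In the same way, $W_1=E^*$ gives $A=\bbk[\cP_{m-1}]$ and $R_1=\cK(m-1,2m-1)$. By Lemma~\ref{bundle}, these modules are not free, except possibly the second one for $m=2$. In that case, a generic stabiliser is one-dimensional and $R_1\ne0$, so Lemma~\ref{small}{\sf(ii)} applies.
\end{proof}

\section{Modules with a trivector}\label{s:tri}

Let $n=6,7,8$. By \cite{SK}, $GL_n$ has an open orbit in $\La^3E$. Its complement is the zero set of an irreducible polynomial $F$ of degree $4$, $7$, $16$, respectively, and $\bbk[\La^3E]^G=\bbk[F]$. The open orbit is represented by a sum of two complementary decomposable trivectors, by the $G_2$-invariant trivector, and by the Cartan trivector of $\gt{sl}_3$. The isotropy groups in $GL_n$ are $(SL_3\times SL_3)\rtimes\mathbb Z_2$, $G_2\times\mu_3$ and $\mathrm{Aut}(\gt{sl}_3)\times\mu_3$. So the isotropy group $H$ in $G$ is $SL_3\times SL_3$, $G_2$ or $PSL_3$.

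The three representatives have a common shape. Write $E=E_-\oplus E_+$, where $E_-=\langle e_1,e_2,e_3\rangle$ is $\gt{so}_3$ with its standard basis, and $E_+$ is the orthogonal $\gt{so}_3$-module $\bbk^3$, $\bbk^2\oplus\bbk^2$ or $\bbk^5$. Let $\om_i\in\La^2E_+\simeq\gt{so}(E_+)$ be the image of $e_i$, and put
\[
\psi_c=e_1\wedge\om_1+e_2\wedge\om_2+e_3\wedge\om_3+c\,e_1\wedge e_2\wedge e_3.
\]
For $n=6$, we have $2\psi_1=\bigwedge_i(e_i+e_i')+\bigwedge_i(e_i-e_i')$ in a suitable basis $\{e_i'\}$ of $E_+$. After rescaling $E_\pm$, the trivector $\psi_1$ is the usual $G_2$-trivector for $n=7$, and the Cartan trivector of $\gt{sl}_3=\gt{so}_3\oplus\bbk^5$ for $n=8$. We take $H=G_{\psi_1}$ and normalise $F(\psi_1)=1$.

Let $\tau_\zeta$ act by $\zeta$ on $E_-$ and trivially on $E_+$. Then $\tau_\zeta\psi_1=\zeta\psi_{\zeta^2}$. This torus defines gradings $\La^3E=\bigoplus_{i=0}^3\La(i)$ and $\gt{gl}_n=\bigoplus_{i=-1}^1\gt{gl}(i)$, with $\psi_0\in\La(1)$.

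\begin{lm}\label{line}
We have $F(\psi_c)=c$. The map $\gt{gl}(1)\to\La(2)$, $y\mapsto y\psi_0$, is bijective, and the orbit $G\psi_0$ has codimension one.
\end{lm}
\begin{proof}
The weight of $F$ is $\det^{3\deg F/n}$. Hence $F(\psi_{\zeta^2})=\zeta^{(9-n)\deg F/n}=\zeta^2$.

Both $\gt{gl}(1)$ and $\La(2)$ are isomorphic to $\gt{so}_3\otimes E_+$, and our map is proportional to $\sum_i\mathrm{ad}(e_i)\otimes\om_i$. Up to a common non-zero factor, the eigenvalues of this Casimir operator are among $j$, $-1$, $-j-1$, where $j=1,\frac12,2$ is the spin of $E_+$. So the map is bijective.

Projecting the equality $\gt{gl}_n\psi_1=\La^3E$ to $\La(0)$ and $\La(1)$, we get $\gt{gl}(-1)\psi_0=\La(0)$ and $\gt{gl}(0)\psi_0=\La(1)$. Thus $\gt{gl}_n\psi_0$ has codimension one. It equals $\g\psi_0$, because the operator that is $-2$ on $E_-$ and $1$ on $E_+$ kills $\psi_0$ and has trace $n-9\ne0$.
\end{proof}

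The element $\theta=\tau_{-1}$ normalises $H$. Let $\h=\ka\oplus\p$ be the corresponding $\mathbb Z_2$-grading. Define $\iota_c\colon\h\to\g$ to be the identity on $\ka$, and put $\iota_c(y)=y_{-1}+cy_1$ for $y=y_{-1}+y_1\in\p$, where $y_i\in\gt{gl}(i)$. On $\p$, we have $\Ad\tau_\zeta=\zeta^{-1}\iota_{\zeta^2}$. By Lemma~\ref{line}, $\iota_c$ is a linear isomorphism onto $\g_{\psi_c}$ for every $c$, including $c=0$.

Let $W_1$ be a sum of copies of $E$ and $E^*$, and identify $\h^*$ with $\h$. Let $f\in R(H,W_1)$ be homogeneous in $\xi\in\h^*$ and in each vector. Denote by $f^\bullet$ the coefficient of the lowest power of $\zeta$ after the substitution
\begin{equation}\label{eq:subst}
\xi\mapsto\xi_\p+\zeta\xi_\ka,\qquad v\mapsto v_-+\zeta v_+\quad(v\in E),\qquad w\mapsto w_++\zeta w_-\quad(w\in E^*).
\end{equation}
The following statement combines the idea of a good generating system \cite{PPY,P} with that of \cite[Theorem~2.3]{PY1}.

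\begin{prop}\label{ggs}
Suppose that $R(H,W_1)$ is freely generated by multi-homogeneous $\theta$-eigenvectors $f_1,\dots,f_r$, and that the $f_i^\bullet$ are algebraically independent. Then $W=\La^3E+W_1$ has \FA{}.
\end{prop}
\begin{proof}
Let $R'$ be the algebra of polynomial maps $f\colon\bbk\times W_1\to\gS(\g)$ such that $f(c,\cdot)\in R(G_{\psi_c},W_1)$ for all $c\ne0$. By Lemma~\ref{line}, the morphism $G\times\bbk\times W_1\to W$, $(g,c,y)\mapsto(g\psi_c,y)$, is smooth and has a big image. So restriction embeds $R$ in $R'$. Conversely, for $f\in R'$, the map $(g,c,y)\mapsto g\cdot f(c,g^{-1}y)$ is constant on the fibres over $\{F\ne0\}$. It descends to a rational map on $W$, which is regular on the image and hence everywhere. Thus $R\simeq R'$.

For $c=\zeta^2\ne0$, the maps $y\mapsto\Ad(\tau_\zeta)f_i(\tau_\zeta^{-1}y)$ freely generate $R(G_{\psi_c},W_1)$. Each is a Laurent polynomial in $\zeta$, which is even or odd because $f_i$ is a $\theta$-eigenvector. After multiplication by a power of $\zeta$, it becomes an element $\tilde f_i\in R'$ with $\tilde f_i(0,\cdot)=\iota_0(f_i^\bullet)$. So the $\tilde f_i(c,\cdot)$ are independent for every $c$. The argument of Lemma~\ref{crit} now gives $R'=\bbk[c,\tilde f_1,\dots,\tilde f_r]$.
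\end{proof}

\begin{thm}\label{t:tri}
Items 8a, 8b and 8c have \RF{}.
\end{thm}
\begin{proof}
We verify the hypotheses of Proposition~\ref{ggs} in all cases but the last.

\smallskip\noindent\textbullet\quad\emph{Let $n=6$.} Here $\h^*\times W_1$ is a product of two copies of one space, which $\theta$ interchanges. The algebra $R(H,W_1)$ is the tensor square of $R(SL_3,k\bbk^3+l(\bbk^3)^*)$. The latter is a polynomial ring by Example~\ref{ex:Y}, say with multi-homogeneous free generators $h_i$. Take the generators $h_i(y')\pm h_i(y'')$.

On each summand, \eqref{eq:subst} has the form $y'=y_0+\zeta y_1$, $y''=\pm(y_0-\zeta y_1)$. So the lowest terms are, up to scalars, $h_i(y_0)$ and $(dh_i)_{y_0}(y_1)$. They are independent, since the $dh_i$ are generically linearly independent. (This is the usual construction for Takiff algebras \cite{Ta,RT}.)

\smallskip\noindent\textbullet\quad\emph{Let $n=7,8$ and $W_1=0$.} The pair $(\h,\ka)$ is $(\g_2,\gt{so}_4)$ or $(\gt{sl}_3,\gt{so}_3)$, so $\p$ contains a Cartan subalgebra. The lowest terms of the basic invariants are their restrictions to $\p$, and these are independent.

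\smallskip\noindent\textbullet\quad\emph{Let $n=8$ and $W_1=E$ or $E^*$.} As an $H$-module, $W_1$ is $\gt{sl}_3$, with $E_-$ corresponding to $\ka$ and $E_+$ to $\p$. By \cite{Ta}, $R(H,W_1)$ is freely generated by $\tr y^2$, $\tr y^3$, $\tr\xi y^2$, $\tr\xi y$. For $E^*$, the lowest terms are the restrictions to $\p\times\p$. They are independent already on pairs of diagonal matrices. For $E$, the lowest terms are
\[
\tr y_\ka^2,\qquad3\tr y_\ka^2y_\p,\qquad\tr\xi_\p y_\ka^2,\qquad\tr(\xi_\p y_\p+\xi_\ka y_\ka).
\]
Each involves a variable that is absent from the previous ones.

\smallskip\noindent\textbullet\quad\emph{Let $n=7$ and $W_1=E$ or $E^*$.} A generic isotropy group is $SL_3$, and we use Lemma~\ref{small}{\sf(iii)}. A prime divisor other than $\{F=0\}$ contains a point $(\psi,y)$ with $F(\psi)\ne0$ and $y\ne0$. Its stabiliser is that of a non-zero vector in the $G_2$-module $\bbk^7$. This is either $\gt{sl}_3$ or the algebra $\gt{sl}_2\ltimes(\bbk^2\oplus\bbk u\oplus\bbk^2)$ of \cite[Lemma~3.9]{PY1}. The latter has trivial centre, because its $\gt{sl}_2$-invariants are spanned by $u$, which does not commute with the first copy of $\bbk^2$.

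On $\{F=0\}$, take $x=(\psi_0,y)$, where $y$ is a non-isotropic vector of $E_-$, respectively of $E_+^*$. Since $\gt{gl}(1)$ kills $y$, we have $\g_x=\iota_0(\h_y)$. The algebra $\h_y\simeq\gt{sl}_3$ is $\theta$-stable, so $\g_x$ is a $\mathbb Z_2$-contraction of $\gt{sl}_3$. It has dimension $8$ and trivial centre.
\end{proof}

All rows of Table~\ref{tab} have now been treated. In view of \eqref{eq:FA}, we arrive at the classification.

\begin{thm}\label{main}
Let $G=SL(E)=SL_n$, let $V$ be a finite-dimensional $G$-module without trivial summands, and let $\es=\g\ltimes V$. Then $\gS(\es)^\es$ is a graded polynomial ring over $\bbk[V^*]^G$ if and only if neither $V$ nor $V^*$ is one of the following:
\begin{itemize}
\item[\sf(i)] $kE+lE^*$, where $0<k<n$, $l\le k$, and one of the conditions \eqref{eq:Y} holds;
\item[\sf(ii)] $\La^2E+lE^*$, where $n$ and $l$ are even and $2\le l\le n-4$;
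\item[\sf(iii)] $2\La^2E$, where $n\ge8$ is even;
\item[\sf(iv)] $2\La^2E+E$, where $n\ge5$;
\item[\sf(v)] $2\La^2E+E^*$, where $n=7$ or $n\ge9$.
\end{itemize}
Consequently, $\gS(\es)^\es$ is a polynomial ring if and only if $\bbk[V^*]^G$ is a polynomial ring and neither $V$ nor $V^*$ occurs in {\sf(i)}--{\sf(v)}.
\end{thm}

The modules with polynomial $\bbk[V^*]^G$ are listed in \cite{Sch,AG}. Hence Theorem~\ref{main} and the main theorems of \cite{PY1,PY3} solve Yakimova's problem for every simple group.

Where our generators are explicit, their degrees can be read off. Consider the last positive case of item 6c, namely $n=8$ and $W=2\La^2E+E^*$. The algebra $A$ is generated by the five quartic coefficients of $\Pf(s\om_1+t\om_2)$. Since $e=3$, the section $(\Theta w)(\tilde\Pi^tw)^t$ is a binary cubic. Its four coefficients are the remaining generators. Each has degree $1$ in $\g$, degree $9$ in $(\om_1,\om_2)$ and degree $2$ in $w$. The nine degrees add up to $5\cdot4+4\cdot12=68$, which is $(\dim\es+\operatorname{ind}\es)/2=(127+9)/2$.

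\end{document}
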